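\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\sat}{\mathrm{sat}^*}
\title{\Large\textbf{THE EXACT SATURATION NUMBER FOR THE BUTTERFLY POSET}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is butterfly-saturated if it is maximal among the families with no induced copy of the butterfly $\mathcal B$. The least size of such a family is denoted by $\sat(n,\mathcal B)$. Ivan proved that it is at least $n+1$, and Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os proved that it is at most $6n-10$. We determine it for every $n$. In particular, $\sat(n,\mathcal B)=6n-10$ for all $n\geq 6$.
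\end{abstract}

\section{Introduction}

We order the subsets of $[n]=\{1,\dots,n\}$ by inclusion and write $X\parallel Y$ when $X$ and $Y$ are incomparable. An induced copy of the \textit{butterfly} $\mathcal B$ consists of two incomparable sets that both lie in each of two other incomparable sets. A family $\F$ is $\mathcal B$-\textit{saturated} if it has no such copy, while $\F\cup\{X\}$ has one for every $X\notin\F$. The \textit{induced saturation number} $\sat(n,\mathcal B)$ is the minimum size of a $\mathcal B$-saturated family.

Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{F} gave the lower bound $\log_2 n$. They also found a saturated family of size $\binom n2+2n-1$ for $n\geq3$, made of a maximal chain and all sets of size at most $2$. Ivan \cite{I} raised the lower bound to $n+1$. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{K} then proved that $\sat(n,\mathcal B)\leq 6n-10$ for $n\geq3$. To our knowledge, $n+1$ and $6n-10$ have remained the best linear bounds. We show that the better of the two constructions is always optimal.

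\begin{theorem}\label{main}
For every $n\geq3$,
$$\sat(n,\mathcal B)=\min\left\{6n-10,\ \binom n2+2n-1\right\}.$$
Thus $\sat(n,\mathcal B)=6n-10$ for $n\geq6$, and the values for $n=3,4,5$ are $8,13,19$.
\end{theorem}

Only the lower bound is new. A saturated family splits into a tree growing up from $\emptyset$ and a tree growing down from $[n]$, with a few sets possibly lying in both. Broadly, we find about $3n$ sets in each tree. Section 2 sets up this structure, Sections 3 and 4 contain the counting tools, and Section 5 combines them. Small ground sets are treated in Section 6.

We mention that Ivan's bound was extended to other posets by Freschi, Piga, Sharifzadeh and Treglown \cite{FPST} and by Liu \cite{L}, and that Ivan and Jaffe \cite{IJ} recently found the exact saturation number of the diamond. See \cite{IJ4} for the other posets on four points.

\section{The structure of a butterfly-saturated family}

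In this section we describe the two trees. Until Section 6, $n\geq5$ and $\F$ is $\mathcal B$-saturated. We call the sets in $\F$ \textit{members} and the elements of $[n]$ \textit{points}. We write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$. A set \textit{misses} $Z$ if it is disjoint from $Z$. The family $\F^c$ of complements of members is also saturated, so every statement has a dual. Put
$$A=\{i:\{i\}\in\F\},\qquad B=\{i:[n]-i\in\F\},\qquad s=|A|,\qquad t=|B|.$$

Call $X\subseteq[n]$ \textit{low} if it lies in two incomparable members, \textit{high} if it contains two incomparable members, and \textit{middle} otherwise. No set is both low and high, as $\F$ has no butterfly. A non-member forms a butterfly with three members, so it is low or high. Hence all middle sets are members. Clearly $\emptyset,[n]\in\F$. A low non-member can only be a minimal element of the butterfly it creates, so:
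\begin{equation}\label{satn}
\text{if $X\notin\F$ is low, then some member $C\parallel X$ has $C\cup X$ low.}
\end{equation}
In particular, maximal low sets are members. Dually, so are minimal high sets.

The members inside a non-high set form a chain. So the non-high members form a tree rooted at $\emptyset$, in which the \textit{parent} of $G\neq\emptyset$ is the largest member strictly inside $G$. The \textit{label} of $G$ is $G$ minus its parent. An $x$-\textit{member} is a low member with label $\{x\}$. The children of $\emptyset$ are the \textit{atoms}; they are the minimal non-empty members. A non-high set contains at most one atom.

The first lemma is the chevron argument that Ivan \cite{I} used for singletons and pairs.

\begin{lemma}\label{label}
Let $C$ be a member, and let $X\not\subseteq C$ be such that $C\cup X$ is low. Then some low member $G\supseteq C\cup X$ has its label inside $X$.
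\end{lemma}
\begin{proof}
Take a maximal member $C'\supseteq C$ such that $X\not\subseteq C'$ and $G=C'\cup X$ is low. If $G\notin\F$, then \eqref{satn} gives a member $C''\parallel G$ with $C''\cup G$ low. It is comparable to $C'$, so $C''\supsetneq C'$ and $X\not\subseteq C''$, contradicting maximality. Thus $G\in\F$, and its parent contains $C'$.
\end{proof}

A pair is high exactly when it lies in $A$. Dually, $[n]-i-j$ is low exactly when $i,j\in B$. Part (d) below uses the familiar device of deleting a point from a minimal set (see, for example, \cite{I,IJ}).

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(a)] Every singleton is low. Hence there is an $x$-member for every $x$, and every set of size $n-1$ is high.
\item[(b)] If $|Z|\leq2$, or if $|Z|=3$ and $|Z\cap B|\leq1$, then some atom misses $Z$.
\item[(c)] If $D$ is an atom and $D+x$ contains no other atom, then $D+x$ is not high.
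\item[(d)] If $D$ is an atom, $|D|\geq2$ and $z\in D$, then there is an atom $D'$ such that $z\notin D'$, $D-z\not\subseteq D'$ and $D'\cup(D-z)$ is low.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\{x\}$ is not low, then every pair containing $x$ is middle or a minimal high set. These pairs are therefore members, which makes $\{x\}$ low after all. The rest follows from Lemma \ref{label} and duality.

(b) If $[n]\setminus Z$ contains no atom, then it is a low non-member, so it lies strictly inside a low member. By (a), this forces $|Z|=3$ and $|Z\cap B|\geq2$.

(c) The only members that can lie in $D+x$ are $\emptyset$, $D$ and $D+x$.

(d) The set $D-z$ is a low non-member. Take $C$ from \eqref{satn} and let $D'$ be its atom. Then $D-z\not\subseteq D'$, so $D'\neq D$. Also $z\notin D'$, since otherwise a low set would contain both $D$ and $D'$.
\end{proof}

For $i\in A$ and $y\notin A$ the pair $\{i,y\}$ is not high. So either it is middle, or there is a $y$-member above $\{i\}$. As in \cite[Theorem 3]{I}, this gives
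\begin{equation}\label{single}
s(n-s+1)\ \text{non-high members containing a singleton member,}
\end{equation}
and the only middle sets in this count are pairs.

Middle sets lie in both trees, and we must avoid counting them twice.

\begin{lemma}\label{middle}
Let $S$ be a middle set.
\begin{enumerate}
\item[(a)] At most one $y\notin S$ has $S+y\in\F$. For every other $y\notin S$, the set $S+y$ has a high proper subset, which contains $y$.
\item[(b)] If $|S|=2$, then $s\geq n-2$.
\item[(c)] If $S$ is an atom, and $X\supsetneq S$ is not a member of size $|S|+1$, then $X$ contains a low atom of size less than $|S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two such members would make $S$ low. If $S+y\notin\F$, then it is high, and it is not a minimal high set.

(b) By (a), at least $n-3$ points outside $S$ lie in $A$, and so does a point of $S$.

(c) Some $y\in X\setminus S$ has $S+y\notin\F$. By (a), $S+y$ contains an atom $S'$ with $|S'|<|S|$. We have $|X\setminus S'|\geq2$, so if $S'$ is middle we may repeat the argument.
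\end{proof}

\section{A counting argument for antichains}

In this section we show that an antichain which cannot be met by three points is large, provided that certain neighbours of its sets are counted too. We will apply this to the atoms.

Let $\G$ be an antichain of non-empty subsets of a finite set $V$. A \textit{transversal} is a set meeting every set of $\G$, and $\tau(\G)$ is the least size of one. Let $D\in\G$ and $x\in V\setminus D$. The pair $(D,x)$ is \textit{free} if $D+x$ contains no other set of $\G$. Otherwise $D$ is \textit{blocked} at $x$, and each other set inside $D+x$ is a \textit{blocker}. Every blocker contains $x$. Let $\Phi(\G)$ be $|\G|$ plus the number of free pairs.

When $\G$ is the family of atoms, Lemmas \ref{label} and \ref{basic}(c) let us \textit{represent} a free pair $(D,x)$ by a member above $D$ with label $\{x\}$. We take an $x$-member if $D+x$ is low, and $D+x$ itself if it is middle. The atoms and the representatives are all distinct.

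To share middle sets between the two trees we need weights. Each set of $\G$ has weight $1$. Each free pair is either \textit{heavy}, of weight $1$, or \textit{light}, of weight $1/2$, subject to the following condition.
\begin{quote}
(W) If $(D,x)$ is light, then $|D|\geq2$, and $D+x+y$ contains a set of $\G$ other than $D$ for all but at most one $y\in V\setminus(D+x)$.
\end{quote}
Unless we say otherwise, all free pairs are heavy.

Fix $Z\subseteq V$. The \textit{trace} of a set is its intersection with $Z$, and the points of $V\setminus Z$ are \textit{outer}. Let $h(D)$ be the number of outer points at which $D$ is blocked. We move weight to outer points by three rules.
\begin{itemize}
\item A free pair $(D,x)$ with $x$ outer gives its weight to $x$.
\item If $h(D)>0$, then $D$ gives $1/h(D)$ to each outer point at which it is blocked.
\item If $h(D)=0$, then $D$ gives $1/2$ to each outer $x$ such that $(D,x)$ is light and no other set missing $x$ has its trace inside $D$.
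\end{itemize}
The last rule applies to at most two points for each $D$. Indeed, if it applied to $x,y,y'$, then by (W) one of $D+x+y$ and $D+x+y'$ would contain another set. This set misses the third point and has its trace inside $D$, which is impossible. So no set gives away more than $1$.

A trace is \textit{minimal for} an outer point $x$ if it is inclusion-minimal among the traces of the sets that miss $x$.

\begin{lemma}\label{share}
If $\sigma$ is minimal for $x$, then $x$ receives at least $1$ from the sets of trace $\sigma$ that miss $x$ and their free pairs at $x$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the family of these sets. If $D\in\mathcal C$ is blocked at an outer point $y\neq x$, then its blocker lies in $\mathcal C$, by minimality. Different points $y$ give different blockers.

We may assume that at most one set of $\mathcal C$ is free at $x$, and that this pair is light. If no set of $\mathcal C$ is blocked at $x$, then $\mathcal C=\{D\}$ and $h(D)=0$, so $x$ receives $1/2$ from $D$ and $1/2$ from $(D,x)$.

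Otherwise, let $h$ be the largest value of $h(D)$ over the sets $D\in\mathcal C$ blocked at $x$. Then $|\mathcal C|\geq h$, and each set of $\mathcal C$ blocked at $x$ gives it at least $1/h$. So $x$ receives at least $h/h$ if there is no light pair, and at least $1/2+\max\{1,h-1\}/h\geq1$ if there is one.
\end{proof}

\begin{corollary}\label{one}
Suppose that $m$ points of $V$ are missed by some set of $\G$. Then $\Phi(\G)\geq m$, and the inequality is strict if there is a free pair.
\end{corollary}
\begin{proof}
Take $Z=\emptyset$. If $(D,x)$ is free, then either another set misses $x$, and $x$ receives more than $1$, or $h(D)=0$, and $D$ keeps its weight.
\end{proof}

\begin{lemma}\label{three}
Let $\G$ be weighted as above, with $\tau(\G)\geq4$ and at most two singletons. For each $x$ with $\{x\}\notin\G$, let $c(x)$ be the total weight of the free pairs at $x$, increased by $1$ if none of them is heavy. Then $|\G|+\sum_x c(x)\geq3|V|-6$.
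\end{lemma}
\begin{proof}
Note that if there are $f$ free pairs at $x$, then $c(x)\geq\max\{1,(f+1)/2\}$.

We first reduce to $\tau(\G)=4$. Suppose that $\tau(\G)\geq5$, and pick $p$ with $\{p\}\notin\G$. Say that $k$ sets contain $p$ and $f$ sets are free at $p$. Choose a point other than $p$ from each of these $k+f$ sets. Together with $p$, these points form a transversal, so $k+f\geq4$. If $k=0$, then $f=|\G|\geq5$. In both cases $k+c(p)\geq3$. The sets missing $p$, on the ground set $V-p$ and with the same weights, satisfy the hypotheses, and no $c(x)$ increases. So we may use induction on $|V|$.

Now let $Z$ be a transversal of size $4=\tau(\G)$. For each $q\in Z$ some set has trace $\{q\}$. There is an outer point, as $\G$ has at most two singletons. For an outer point $x$, put
$$I(x)=\{q\in Z: Z-q+x\text{ is a transversal}\}.$$
The traces $\{p\}$ with $p\notin I(x)$ are minimal for $x$. So are the pairs inside $I(x)$, because no three points form a transversal. Call $x$ \textit{special} if $|I(x)|\in\{1,2\}$. By Lemma \ref{share}, each special point receives $3$ from its minimal traces, and each other outer point receives at least $4$.

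Each $q\in Z$ accounts for one more unit: either $c(q)\geq1$, or $\{q\}\in\G$ and this set keeps its weight. So far we have $3(|V|-4)+4=3|V|-8$, together with one extra unit for each non-special outer point. We need two extra units in all.

Call an ordered pair $(p,q)$ of points of $Z$ \textit{separated} if some special $x$ has $q\in I(x)$ and $p\notin I(x)$. Fix such an $x$, and a set $D$ of trace $\{p\}$ that misses $x$. Then either $(D,q)$ is free, or its blocker misses $x$ and has trace $\sigma=\{p,q\}$. We claim that the second alternative yields an extra $1/2$.

Let $V_\sigma$ be the set of outer points for which $\sigma$ is minimal, and note that $x\notin V_\sigma$. If some set of trace $\sigma$ contains $V_\sigma$, then its weight has not been counted, and it pays for both $(p,q)$ and $(q,p)$.

Otherwise, let $\mathcal C$ consist of the sets of trace $\sigma$ that miss $x$. If one of them is free at $x$, then $x$ receives at least $1/2$ from this pair. If not, take $D'\in\mathcal C$ with $h=h(D')$ maximal, and take $y_0\in V_\sigma\setminus D'$. A blocker of $D'$ at an outer point other than $x$ and $y_0$ misses both $x$ and $y_0$, so it lies in $\mathcal C$. Hence $|\mathcal C|\geq\max\{1,h-1\}$, and again $x$ receives at least $1/2$ from the trace $\sigma$. This weight has not been counted, and the pairs $(p,q)$ and $(q,p)$ use different points $x$. The claim follows.

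Suppose that $q$ is the second entry of $i_q\geq1$ separated pairs. Then $\{q\}\notin\G$. By the claim and our bound on $c(q)$, the point $q$ yields an extra $(i_q-1)/2$. In particular, for each special $x$, the points of $I(x)$ yield at least $1$ in total.
\begin{enumerate}
\item Case 1: some $q$ lies in every $I(x)$. Then a set of trace $\{q\}$ contains every outer point, so its weight has not been counted. Any one outer point provides the second unit.
\item Case 2: there is no such $q$. Then there are at least two outer points, since a unique outer point with $I(x)=\emptyset$ would force four singletons. If one of them is not special, then it and any other outer point provide two units. If all are special, then either two of the sets $I(x)$ are disjoint, which gives two units, or three of them form a triangle. In the last case $i_q=3$ for three points $q$, which gives three units.\qedhere
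\end{enumerate}
\end{proof}

\begin{corollary}\label{two}
If $\tau(\G)\geq3$ and $\G$ does not contain all singletons of $V$, then $\Phi(\G)\geq2|V|-4$.
\end{corollary}
\begin{proof}
Let $\G$ have $j$ singletons. If $2\leq j<|V|$, then they and their free pairs contribute $j(|V|-j+1)\geq2|V|-2$. If $j\leq1$, add a new point $u$ and the set $\{u\}$. This raises $\tau$ by $1$ and $\Phi$ by at most $|V|+1$, and it gives a free pair at each $x$ with $\{x\}\notin\G$. Lemma \ref{three} gives $\Phi(\G)+|V|+1\geq3(|V|+1)-6$.
\end{proof}

\section{The members above a singleton}

A large atom has few free pairs. In this section we recover the loss by showing that such an atom forces the tree above a singleton to branch.

\begin{lemma}\label{branch}
Let $C$ be a member, and let $\emptyset\neq Y\subseteq Z\subseteq[n]\setminus C$. Suppose that $C\cup Z$ is not low, but $C\cup(Z-z)$ is low for each $z\in Y$. Then at least $|Z|+|Y|-2$ low members strictly above $C$ have a label meeting $Z$.
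\end{lemma}
\begin{proof}
We use downward induction on $|C|$, and may assume that $|Z|\geq2$. Each set $C\cup(Z-z)$ with $z\in Y$ lies in a low member strictly above $C$. So we can partition $Y$ into non-empty sets $Y_j$, indexed by distinct children $C_j$ of $C$, such that $C_j\cup(Z-z)$ is low for $z\in Y_j$. Put $Z_j=Z\setminus C_j$, so that $Y_j\subseteq Z_j$.

By induction there are $|Z_j|+|Y_j|-2$ suitable members strictly above $C_j$. Also, $C_j$ itself is suitable unless $Z_j=Z$. Thus each child contributes at least $|Y_j|$, and we are done if some $Z_j$ equals $Z$. Otherwise we have found at least
$$|Y|+\sum_j(|Z_j|-1)\geq|Y|+|Z|-k$$
members, where $k$ is the number of components of the hypergraph on $Z$ with edges $Z_j$. So assume that $k\geq3$, and fix $z\in Y$.

For each of the $k-1$ components $K$ missing $z$, Lemma \ref{label} gives a low member $G\supseteq C\cup K$ with label inside $K$. These members are distinct, and it suffices to show that none contains any $C_j$. Suppose that $G\supseteq C_j$. If $Z_j\subseteq K$, then $G\supseteq C\cup Z$, which is not low. Otherwise $K\subseteq C_j$, so $G=C_j$. The label of $G$ then contains $Z\setminus Z_j$, which is not inside $K$ since $k\geq3$. Both cases are impossible.
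\end{proof}

Suppose that $s\leq n-3$, so that there are no middle pairs. For $i\in A$, let $n-s+e_i$ be the number of low members strictly above $\{i\}$. There is a $y$-member above $\{i\}$ for each $y\notin A$, so $e_i\geq0$.

\begin{lemma}\label{excess}
Let $s\leq n-3$ and $i\in A$, and let $D$ be an atom with $|D|\geq2$. Put $Y=\{z\in D:D-z+i\text{ is low}\}$. Then $e_i\geq|Y|-2$ and $e_i\geq\min\{|Y|-1,|D|-3\}$.
\end{lemma}
\begin{proof}
We may assume that $|Y|\geq2$. Let $N\subseteq D$ be minimal such that $N+i$ is not low, so that $N\supseteq Y$. Lemma \ref{branch} gives $2|N|-2$ low members above $\{i\}$ with labels meeting $N$. Hence $e_i\geq|N|-2$. This proves everything unless $N=Y$ and $|D\setminus Y|\geq2$, so assume this.

Every high subset of $D+i$ contains $Y+i$. If $Y+i$ were middle, Lemma \ref{middle}(a) would give $y\in D\setminus Y$ such that $Y+i+y$ has a high proper subset containing $y$, which is impossible. So $Y+i$ contains two incomparable members.

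Both of them contain $i$, since $Y\subsetneq D$, and each misses a point of $Y$. So each stays low when any $y\in D\setminus Y$ is added. There are thus two $y$-members above $\{i\}$ for each such $y$, and $e_i\geq|Y|$.
\end{proof}

\begin{proposition}\label{few}
Suppose that $s\in\{2,3\}$, that $s\leq n-3$, and that some atom is not a singleton. Then we can find $s(n-s+1)+(n-s)-2$ non-empty non-high members, each of which is low or misses $A$. If the non-singleton atoms have no common point, then we can find two more.
\end{proposition}
\begin{proof}
Let $\G$ be the family of non-singleton atoms, on the ground set $W=[n]\setminus A$. We have $s(n-s+1)+\sum_i e_i+\Phi(\G)$ members of the required kind. Let $Z$ be the intersection of the sets of $\G$. If $Z=\emptyset$, then $\Phi(\G)\geq|W|$ by Corollary \ref{one}.

In general, fix $D\in\G$, and for each $z\in D$ take an atom $D'_z$ from Lemma \ref{basic}(d). If $D'_z$ is a singleton for $m$ points $z$, then $\sum_i e_i\geq m-3$, by Lemma \ref{excess} and $s\leq3$.

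Suppose that $m=|D|$. Each point of $W\setminus D$ gives a free pair or a blocker of $D$, so $\Phi(\G)\geq|W|-|D|+1$. If instead $m<|D|$, then some $D'_z$ lies in $\G$, and it is free at a point of $D-z$. So $\Phi(\G)\geq|W|-|Z|+1$ by Corollary \ref{one}. Also $m\geq|Z|$, since $z\notin D'_z$. In both cases $\sum_i e_i+\Phi(\G)\geq|W|-2$.
\end{proof}

\section{The lower bound on $\sat(n,\mathcal B)$}

By duality we may assume that $s\leq t$. We split according to the values of $s$ and $t$. In each case we look for $6n-12$ members other than $\emptyset$ and $[n]$. From now on $W=[n]\setminus B$ and $w=|W|$.

\begin{proposition}\label{both}
If $s\geq2$, then $|\F|\geq6n-10$.
\end{proposition}
\begin{proof}
No set is both low and high, so every pair in $A$ meets every pair in $B$. Hence $t\leq3$ and $A\cap B\neq\emptyset$, and $A\subseteq B$ if $t=3$.

If $t=3$, the dual of \eqref{single} gives $3n-6$ non-low members. We also get $3n-6$ low members. For $s=3$ they come from \eqref{single}, as each pair $\{i,y\}$ lies in the low set $W+i$. For $s=2$ they come from Proposition \ref{few} and Lemma \ref{basic}(b), as $[n]\setminus A$ is low.

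If $t=2$, we apply Proposition \ref{few} to both $\F$ and $\F^c$. A member counted twice would be middle, so it would miss $A$ and contain $B$. This is impossible.
\end{proof}

We may now assume that $s\leq1$.

\begin{lemma}\label{twow}
If $t\in\{3,4\}$ and $w\geq3$, then there are $2w+2t-1$ non-empty non-high members, each of which is low or does not contain $B$.
\end{lemma}
\begin{proof}
We count the atoms not containing $B$, the representatives of their free pairs at outer points, and some $x$-members. For distinct $i,j\in B$, the low set $[n]-i-j$ contains exactly one atom $D_{ij}$.
\begin{enumerate}
\item Case 1: no atom misses $B$. Take $Z=B$. By Lemma \ref{basic}(b), the minimal traces for an outer point have no common element. They are non-empty, so there are at least two, and none is $B$. Lemma \ref{share} gives weight $2w$.

Each $D_{ij}$ is free at every outer point that it misses, so it keeps its weight. The distinct sets $B\setminus D_{ij}$ are proper subsets of $B$ covering each pair exactly once, so there are at least $t$ of them. Finally, take an $i$-member for each of the at least $t-1$ points $i\in B\setminus A$.

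\item Case 2: some atom $D$ misses $B$. Then every other atom misses at most one point of $B$. Take $Z=B+z$ with $z\in D$. For each outer $x$ and each $i\in B$, some atom misses $\{i,x,z\}$, so the trace $B-i$ is minimal for $x$. This gives weight $t(w-1)$.

We add $D$, and an $i$-member for each $i\in B$. We also add a $z$-member if $|D|\geq2$, and a free pair of $D$ at an outer point if $D=\{z\}$. The total is $tw+2\geq2w+2t-1$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{t3}
If $t=3$ and $n\geq6$, then $|\F|\geq6n-10$.
\end{proposition}
\begin{proof}
As $s\leq1$, some atom of $\F^c$ misses $B$. So the dual of Proposition \ref{few} gives $4w+1$ non-low members, each of which is high or contains $B$. Lemma \ref{twow} gives $2w+5$ others, and $6w+6=6n-12$.
\end{proof}

\begin{proposition}\label{t4}
If $t\geq4$, then $|\F|\geq6n-10$ for $n\geq6$, and $|\F|\geq19$ for $n=5$.
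\end{proposition}
\begin{proof}
Here traces are taken on $B$. The sets $[n]-i-j$ with $i,j\in B$ are maximal low sets, hence members, and they have $\binom t2$ different traces. Let $g$ be the number of other non-empty traces of low members. Let $\ell_y\geq1$ be the number of $y$-members.

A minimal low member with a given non-empty trace has a label meeting $B$. So there are at least $\binom t2+g+\sum_{y\in W}\ell_y$ non-empty low members. The dual of \eqref{single} gives $t(w+1)$ non-low members, none of which contains $B$. Therefore
\begin{equation}\label{gap}
|\F|-(6n-10)\geq\theta(t)+g+(t-6)w+\sum_{y\in W}\ell_y,\qquad\text{where }\theta(t)=\binom t2-5t+12.
\end{equation}
For $t=4,5,6,7$ we have $\theta(t)=-2,-3,-3,-2$, and $\theta(t)\geq0$ for $t\geq8$.

For each $i\in B$, an $i$-member and its parent have traces that differ exactly in $i$. At least one of these traces is counted by $g$. If $g=1$, then a single trace must serve all $t$ points in this way. That is possible only if $t=4$ and this trace is a singleton. In all other cases $g\geq2$.
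\begin{enumerate}
\item Case 1: $w=0$. By \eqref{gap}, we are done unless $n=6$ and $g=2$. Then there are exactly two non-empty low members $C,C'$ of size at most $3$. To provide all six singleton labels, they must be complementary triples. Let $X$ be a pair in $C$. By Lemma \ref{label}, some low member containing $X$ has its label inside $X$. This member has size $4$ and parent $C'$, so it cannot contain $X$, a contradiction.

\item Case 2: $w\geq1$, and no member other than $[n]$ contains $B$. Then $B$ is a high non-member, so some $B-i$ is a minimal high set. It contains two incomparable members, each of size at most $t-2$. The union of either with $W$ is low, so $\ell_y\geq2$ for all $y\in W$. By \eqref{gap}, we are done unless $t=4$, $g=1$ and $w\geq2$.

In that case let $B=\{1,2,3,4\}$, and let $\{1\}$ be the trace counted by $g$. No set $B-j$ is low. None is middle either, since by Lemma \ref{middle}(a) we would get a high set with at most two points in $B$. So $\{2,3,4\}$ contains two members that are pairs, and $\{1,3,4\}$ contains a member of size at most $2$ that includes $1$. These three members are pairwise incomparable, so $\ell_y\geq3$ for all $y\in W$, and \eqref{gap} suffices.

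\item Case 3: some member $E\neq[n]$ contains $B$. Take $E$ maximal. It is not low and has not been counted, so we may add $1$ to the right side of \eqref{gap}. For $i\in B$ the set $E-i$ is low, and a maximal low set containing it has trace $B-i$. Hence $g\geq t$, and we are done unless $t=4$ and $w\geq4$.

In that case the $4(w+1)$ members from the dual of \eqref{single} are high, by the dual of Lemma \ref{middle}(b). Together with $E$ and the members from Lemma \ref{twow}, they give $4(w+1)+1+(2w+7)=6n-12$ members.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{t2}
If $t=2$ and $n\geq6$, then $|\F|\geq6n-10$.
\end{proposition}
\begin{proof}
Let $B=\{1,2\}$. As $s\leq1$, every triple $B+x$ is missed by an atom of $\F^c$. So the dual of Proposition \ref{few} gives $3n-4$ non-low members, each of which is high or contains $B$. It remains to find $3w-2$ non-empty non-high members, each of which is low or does not contain $B$.

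The low set $W$ contains a unique atom $D_0$. With its free pairs at points of $W$, it contributes $\Phi_0=1+w-|D_0|$. For $i\in B$, let $\mathcal D_i$ be the family of atoms meeting $B$ exactly in $i$. Let $\Phi_i$ count these atoms and their free pairs at points of $W$.

Take $Z=B+z$ with $z\in D_0$. For each outer $x$, some atom misses $\{3-i,z,x\}$, so $\{i\}$ is minimal for $x$. Thus $\Phi_i\geq w-1$, and we are done if $|D_0|=1$.

Suppose that $|D_0|\geq2$, so that $A\subseteq B$. Take $z'\in D_0-z$, and an atom $D$ of trace $\{i\}$ that misses $z'$. Either $(D,z)$ is free, or its blocker lies in $\mathcal D_i$ and contains $z$. In both cases $\Phi_i\geq w$. If $i\notin A$, we also count an $i$-member and put $\Psi_i=\Phi_i+1$. If $i\in A$, we put $\Psi_i=\Phi_i=w+1$. So $\Psi_i\geq w+1$ in either case.

Call $i\in B$ \textit{degenerate} if $i\in A$, or if all pairs $\{i,y\}$ with $y\in W$ are atoms.
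\begin{enumerate}
\item Case 1: some point of $B$, say $1$, is not degenerate. Let $\G$ consist of the minimal sets among $D_0$ and the sets $D-1$ with $D\in\mathcal D_1$. Its ground set is $W$, and it contains all the sets $D-1$. Every triple $\{2,x,y\}$ with $x,y\in W$ is missed by an atom, so $\tau(\G)\geq3$. Corollary \ref{two} gives $\Phi(\G)\geq2w-4$.

If $(D-1,x)$ is free in $\G$, then $(D,x)$ is free among the atoms, unless $D_0=D-1+x$. This exception occurs at most once, and only when $D_0\notin\G$. Hence $\Phi_0+\Phi_1\geq\Phi(\G)$, and $\Phi_0+\Psi_1+\Psi_2\geq3w-2$.

\item Case 2: both points are degenerate. We have $\Phi_0+\Psi_1+\Psi_2\geq3w+3-|D_0|$, so we may assume that $|D_0|\geq3$. As $s\leq1$, we may also assume that all pairs $\{2,y\}$ with $y\in W$ are atoms.

For $z\in D_0$, take $D'$ from Lemma \ref{basic}(d). Since $D'\cup(D_0-z)$ is low, $2\notin D'$, and so $1\in D'$. For the same reason the pairs $\{1,y\}$ cannot all be atoms. Thus $D'=\{1\}$ for every $z$, and Lemma \ref{excess} provides $|D_0|-2$ further low members.\qedhere
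\end{enumerate}
\end{proof}

We are left with $s,t\leq1$. Now every triple is missed by an atom, and every pair is low. We first deal with one configuration directly.

\begin{lemma}\label{special}
Let $n\geq7$ and $s,t\leq1$. Suppose that $\{a,b\}$ is an atom, that $C=\{a,b,c\}$ is middle, and that no member lies strictly between $C$ and $[n]$. Then $|\F|\geq6n-10$.
\end{lemma}
\begin{proof}
Put $Y=[n]\setminus C$ and $m=|Y|\geq4$. The members inside $C$ are $\emptyset$, $\{a,b\}$ and $C$, so $A\subseteq Y$. For $x\in Y\setminus A$, Lemma \ref{middle}(a) gives a high triple in $C+x$ containing $x$. It contains two incomparable members, and one of them must be $\{a,x\}$ or $\{b,x\}$. Choose one such atom for each $x$. Say that $\alpha$ of them contain $a$ and $\beta$ of them contain $b$, where $\alpha\geq\beta$ and $\alpha+\beta=m-s$.

Let $\Gamma$ consist of these atoms and $\{a,b\}$. There are $m+1$ triples containing $\{a,b\}$. Each of the $\binom{m+1}2-s$ pairs in $Y+c$ that meet $Y\setminus A$ extends, by $a$ or $b$, to a triple containing a set of $\Gamma$, and $\alpha\beta$ of them extend in both ways. This gives $\binom{m+2}2-s+\alpha\beta$ triples. Each is either a minimal high set or $D+x$ for a free pair $(D,x)$ with $D\in\Gamma$. So they yield distinct members.

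Let $\Lambda$ count the atoms outside $\Gamma$ and their free pairs. We claim that $\alpha\beta+\Lambda\geq2m+2s$.
\begin{itemize}
\item Let $s=0$. If $\beta=0$, the atoms missing $a$ contribute $2m$, by Corollary \ref{two}. If $\beta\geq1$, then $\alpha\beta\geq m-1$, and the atoms missing $\{a,b\}$ contribute $m+1$, by Corollary \ref{one}.
\item Let $s=1$. The singleton contributes $m+3$. If $\beta=0$, the atoms missing $A+a$ contribute $m+1$, by Corollary \ref{one}. If $\beta\geq1$, then $\alpha\beta\geq m-2$, and some atom misses $A+a+b$.
\end{itemize}

There are also three high members of size at least $4$. One is $[n]$. By the dual of Lemma \ref{basic}(a), for each $y\notin B$ there is a member $E_y\neq[n]$ containing $y$ such that $E_y-y$ is a high member. Either two of the sets $E_y$ differ, or they all equal one set of size $n-1$, and then we take $E_y$ and $E_y-y$. Including $\emptyset$, we obtain
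$$|\F|\geq1+(m+1-s)+\binom{m+2}2-s+(2m+2s)+3\geq6m+8=6n-10.\qedhere$$
\end{proof}

\begin{proposition}\label{t1}
If $s,t\leq1$ and $n\geq6$, then $|\F|\geq6n-10$.
\end{proposition}
\begin{proof}
Let $n=6$. No pair is high and no $4$-set is low, so all $20$ triples are members. The parent of an $x$-member has size at most $2$, and it is empty for at most one $x$. A single non-empty parent cannot serve all the other points unless it is a singleton, in which case its children are pairs. So there are at least two members of size $1$ or $2$. Dually, there are two of size $4$ or $5$, and $|\F|\geq26$.

Now let $n\geq7$. We may assume that neither $\F$ nor $\F^c$ has the configuration of Lemma \ref{special}. We will put total weight at least $3n-6$ on the non-empty non-high members. Low members and middle atoms of size $n-3$ will have weight at most $1$, and other middle sets at most $1/2$. Moreover, each middle set $S$ of positive weight will satisfy one of the following:
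\begin{enumerate}
\item[(i)] $S=D+x$ for a low atom $D$;
\item[(ii)] $S$ is an atom, and $S+y\in\F$ for some $y\notin S$;
\item[(iii)] $|S|=n-3$.
\end{enumerate}
This is enough, since we can do the same for $\F^c$. The complement of a middle atom of size $n-3$ is a middle triple of $\F^c$ with no member of $\F^c$ strictly between it and $[n]$. It cannot satisfy (ii) or (iii) there, and (i) would give the configuration of Lemma \ref{special}. So every member has combined weight at most $1$, and $|\F|-2\geq6n-12$.

Let $\G$ be the family of \emph{low} atoms. We weight and represent each free pair $(D,x)$ of $\G$ as follows.
\begin{itemize}
\item If $D+x$ is low, the pair is heavy, and we represent it by an $x$-member above $D$.
\item If $D+x$ is middle, the pair is light, and we represent it by $D+x$. By Lemma \ref{middle}(a), for all but at most one $y$, the set $D+x+y$ contains two incomparable members of size at most $|D|$. So it contains an atom other than $D$ of size at most $|D|$. By Lemma \ref{middle}(c), it then contains a low atom other than $D$.
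\item If $D+x$ is high, then it contains another atom $S$, which is middle and has $|S|\leq|D|$. By Lemma \ref{middle}(c), $D+x$ is a member of size $|S|+1$, and every set $D+x+y$ contains a low atom smaller than $D$. The pair is light, and we represent it by $S$.
\end{itemize}
If $|D|=1$, then $D+x$ is low, so (W) holds. Different pairs have different representatives. In the last case this is because $S$ determines $D+x$, by Lemma \ref{middle}(a), and $D$ is the only low atom in $D+x$. Each representative gets the weight of its pair.
\begin{enumerate}
\item Case 1: $\tau(\G)\geq4$. For $x\notin A$, the atom below an $x$-member gives a heavy pair at $x$. So Lemma \ref{three} shows that the total weight is at least $3n-6$.

\item Case 2: $\G$ has a transversal $Z$ of size $3$. We find weight $1$ for each outer point $x$ and each $p\in Z$, and keep only the weight that we use. Put $X=[n]\setminus(Z-p+x)$.

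If $X$ contains a low atom, then $\{p\}$ is minimal for $x$, and we use Lemma \ref{share}. We make one change. Suppose that a pair $(D,x)$ used here is represented by an atom of size $n-3$. Then $|D|=n-3$, so $x$ is the only outer point missed by $D$. We let $D$ give its whole weight to $x$, and we do not use the pair.

If $X$ contains no low atom, then it contains a middle one. By Lemma \ref{middle}(c), $X$ is a member, and either it is an atom or all its atoms have size $|X|-1$. If $X$ is an atom, we give it weight $1$. If $X$ is middle but not an atom, we give $1/2$ to $X$ and $1/2$ to its atom. If $X$ is high, then it contains two middle atoms, and we give $1/2$ to each.

By Lemma \ref{middle}(a), each of these sets determines $X$. None of them represents a pair that we use: they contain no low atom, a representing atom of size $n-4$ would force $X$ to contain a low atom, and representing atoms of size $n-3$ are not used.

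Finally, each $q\in Z$ provides one more unit. This is a $q$-member if $q\notin A$, and the singleton $\{q\}$, which kept its weight, if $q\in A$. The total is $3(n-3)+3=3n-6$.\qedhere
\end{enumerate}
\end{proof}

Propositions \ref{both} and \ref{t3}--\ref{t2}, together with Proposition \ref{t1}, cover all values of $s\leq t$. Hence $\sat(n,\mathcal B)\geq6n-10$ for every $n\geq6$.

\section{Small ground sets and further work}

We now finish the remaining cases and mention two open problems.

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds are those of \cite{F} and \cite{K}, and Section 5 gives the lower bound for $n\geq6$. For $n\leq3$ the power set has no butterfly, so $\sat(n,\mathcal B)=2^n$.

Let $n=4$. Every butterfly consists of two singletons and the two triples containing them. So $|\F|=8+s+t$, where $(A,B)$ is maximal subject to no pair in $A$ being disjoint from a pair in $B$. Then $(s,t)$ is $(4,1)$, $(1,4)$ or $(3,3)$, and $|\F|\geq13$.

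Let $n=5$. By Propositions \ref{both} and \ref{t4}, we may assume that $s\leq1$ and $t\leq3$. Every triple is middle, maximal low or minimal high, so all $10$ triples are members. So is every pair that lies in no low triple. There are $10$ such pairs if $t\leq1$, there are $7$ if $t=2$, and there are $3$ if $t=3$. Counting also $\emptyset$, $[5]$ and the $t$ members of size $4$, we get $|\F|\geq21$ if $t\leq2$, and $|\F|\geq18$ if $t=3$. For $x\notin A$, the parent of an $x$-member is a non-empty low member that is not a maximal low set, so it has not been counted. Hence $|\F|\geq19$.
\end{proof}

One extremal family for $n\geq6$ consists of $\emptyset$, $[n]$ and, for each non-empty $T\subsetneq[3]$, a maximal chain from $T$ to $T\cup\{4,\dots,n\}$. For $n=6$ the family of \cite{F} is extremal too. Our proof does not identify the cases of equality.

\begin{question}
For $n\geq7$, is every $\mathcal B$-saturated family of size $6n-10$ made of six chains in this way, up to relabelling the points?
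\end{question}

The butterfly is the complete bipartite poset $K_{2,2}$. Liu \cite{L} proved that $\sat(n,K_{k,l})=O(n)$ and conjectured that the order is linear for all fixed $k,l\geq2$. The division into low, high and middle sets still makes sense for these posets, but the low members need not form a tree. It would be interesting to know whether the method of Section 3 can be adapted to them.

\end{document}
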